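\documentclass[11pt,letterpaper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{dfn}{Definition}[section]
\newtheorem{them}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prp}[dfn]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[dfn]{Remark}
\numberwithin{equation}{section}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\CC{\mathbb{C}}
\def\DD{\mathbb{D}}
\def\QQ{\mathbb{Q}}
\def\ind{\mathrm{ind}}
\def\disk{\mathrm{disk}}
\def\lk{\mathrm{lk}}
\def\cE{c_{1}^{\mathrm{ECH}}}
\def\slQ{sl_{\xi}^{\QQ}}

\begin{document}
\pagestyle{plain}

\title{A short proof of Shibata's formula for the first ECH spectrum on $L(3,1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shibata expressed the first ECH spectrum of a strictly convex, or non-degenerate dynamically convex, contact form on $L(3,1)$ as the least contact area of a disk-type Birkhoff section whose boundary has Conley-Zehnder index $3$. We give a shorter proof. For the upper bound we deform the contact form along an open book until it can be compared with a long ellipsoid. This works on every lens space and needs no non-degeneracy. For the lower bound we round rotation numbers upward, which reduces the index computations to one inequality, and we identify the binding orbits through the equality case of Bennequin's inequality.
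\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}
For coprime integers $p>0$ and $q$, let $L(p,q)$ be the quotient of $S^{3}\subset\CC^{2}$ by $(z_{1},z_{2})\mapsto(e^{2\pi i/p}z_{1},e^{2\pi iq/p}z_{2})$, with the orientation coming from the unit ball. Throughout, $Y=L(p,q)$ and $\lambda$ is a contact form on $Y$ with $\lambda\wedge d\lambda>0$. We write $\xi=\mathrm{Ker}\lambda$, $X_{\lambda}$ for the Reeb vector field, $A(\gamma)=\int_{\gamma}\lambda$ for the period of a periodic orbit $\gamma$, and $\gamma^{k}$ for its $k$-fold cover.

A capping disk of a contractible orbit $\gamma$ determines a trivialization $\tau_{\disk}$ of $\gamma^{*}\xi$, and hence a Conley-Zehnder index $\mu_{\disk}(\gamma)$. The form $\lambda$ is \emph{dynamically convex} if this index is always at least $3$. In that case $\xi$ and its lift to $S^{3}$ are tight \cite{HWZ3}. The form $\lambda$ is \emph{strictly convex} if it is induced by the standard Liouville form on an invariant hypersurface of $\CC^{2}$ which encloses $0$ and has positive definite second fundamental form. Strictly convex forms are dynamically convex \cite{HWZ4}.

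A \emph{Birkhoff section} is a compact connected surface $\Sigma$ mapped to $Y$ in the following way. Its boundary covers a union $B$ of periodic orbits, its interior is embedded in $Y\setminus B$ transversally to $X_{\lambda}$, and each trajectory in $Y\setminus B$ meets it in both positive and negative time.

\begin{dfn}[cf. \cite{BE}]
A simple orbit $\gamma$ is $p$-unknotted if $\gamma^{p}$ bounds an immersed disk whose interior is embedded in $Y\setminus\gamma$. Such a disk is called a $p$-disk. The rational self-linking number $\slQ(\gamma)$ is $1/p^{2}$ times the intersection number of a $p$-disk with the push-off of $\gamma^{p}$ along $\tau_{\disk}$. We denote by $\mathcal{S}_{p}$ the set of $p$-unknotted simple orbits with $\slQ=-1/p$.
\end{dfn}

Hofer, Wysocki and Zehnder \cite{HWZ4} found a disk-type Birkhoff section with boundary of index $3$ for each dynamically convex form on $S^{3}$. Their theorem was extended to $L(2,1)$ by Hryniewicz and Salom\~{a}o \cite{HrS}, and to $L(p,1)$ by Schneider \cite{Sch}. Moreover, every orbit in $\mathcal{S}_{p}$ bounds a section.

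\begin{them}[{\cite[Corollary 1.8]{HrS}}]\label{thm:HrS}
If $\lambda$ is dynamically convex, then every $\gamma\in\mathcal{S}_{p}$ has a $p$-disk which is a Birkhoff section.
\end{them}

\subsection{The first ECH spectrum and Birkhoff sections}
The disk in Theorem \ref{thm:HrS} has contact area $pA(\gamma)$. On a dynamically convex $S^{3}$, the least such area is the first ECH spectrum $\cE$, by a theorem of Hryniewicz, Hutchings and Ramos \cite{HrHuRa}. Shibata obtained analogous formulas on $L(2,1)$ in \cite{Shi1} and on $L(3,1)$ in \cite{Shi2}. The purpose of this paper is to reprove the last one.

\begin{them}[{\cite[Theorem 1.10]{Shi2}}]\label{thm:main}
Suppose that $\lambda$ is a strictly convex, or non-degenerate dynamically convex, contact form on $L(3,1)$. Then
\begin{equation*}
\frac{1}{3}\,\cE(L(3,1),\lambda)=\inf_{\gamma\in\mathcal{S}_{3},\ \mu_{\disk}(\gamma^{3})=3}\ \int_{\gamma}\lambda .
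\end{equation*}
\end{them}

As in \cite{Shi2}, the proof shows that the infimum is attained. We obtain the inequality $\leq$ in the following more general form. It shows in addition that the infimum does not change when the index condition is dropped.

\begin{them}\label{thm:upper}
Let $\lambda$ be a dynamically convex contact form on $L(p,q)$, possibly degenerate. Then $\cE(L(p,q),\lambda)\leq pA(\gamma)$ for every $\gamma\in\mathcal{S}_{p}$.
\end{them}

\subsection{Idea and outline of this paper}
Section 2 collects the background. The analytic results which we quote are also the starting point of \cite{Shi2}. They are the foundations of ECH, Theorem \ref{thm:HrS}, and a criterion of Cristofaro-Gardiner, Hutchings and Pomerleano \cite{CHP} for a holomorphic curve to project to a Birkhoff section.

In Section 3 we prove Theorem \ref{thm:upper}. We add to $\lambda$ a large multiple of the angular form of an open book with binding $\gamma$. This cannot decrease $\cE$, it preserves $\gamma$ and its period, and it makes all other simple orbits long. The new form can be deformed to a long ellipsoid while these orbits stay long, so its first ECH spectrum is $pA(\gamma)$. This argument replaces three steps of \cite[\S\S6--7]{Shi2}: the computation of the ECH index and differential of $(\gamma,3)$, the count of holomorphic planes, and the cobordism argument for degenerate forms.

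The family of forms which we use is not new. It comes from Giroux's proof that an open book supports a unique contact structure \cite{Gi}; see \cite{BEV} for rational open books. It is also a standard device that a continuous spectral invariant cannot cross a gap in the action spectrum. The closest precedent for the comparison with an ellipsoid is the work of Edtmair \cite{Ed}, who used a disk-type section in $S^{3}$ to embed the enclosed domain in a cylinder.

Sections 4 and 5 give the lower bound. The plan is Shibata's: take a curve counted by the $U$-map with no negative end, estimate its index through the third iterates of its ends, and apply \cite{CHP}. Related uses of the $U$-map appear in \cite{Fe,Shi1,HrHuRa}. In \cite{Shi2} this plan leads to seven possible types of generators, which are then examined with gluing matrices, Milnor fibrations and a further index computation. We instead attach to each orbit a rounded rotation number $v$, and observe that $\sum v\geq2$ on any non-empty null-homologous collection. This one inequality controls the genus, the ends and the breaking of the curve. One linking identity in $S^{3}$ then gives the self-linking numbers, the total multiplicity and the indices of the binding orbits together. Neither the $J_{0}$ index nor the ellipticity criterion of \cite{Shi2} is needed.

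Section 6 combines the two bounds.

\section{Preliminaries}

\subsection{Conley-Zehnder index and rotation numbers}
Let $\gamma$ be a periodic orbit, simple or not, and let $\tau$ be a symplectic trivialization of $\gamma^{*}\xi$. The linearized flow has a rotation number $\theta_{\tau}(\gamma)\in\RR$. It depends continuously on $(\lambda,\gamma)$ and satisfies $\theta_{\tau}(\gamma^{k})=k\theta_{\tau}(\gamma)$. For non-degenerate $\gamma$,
\begin{equation}\label{eq:CZ}
\mu_{\tau}(\gamma)=\lfloor\theta_{\tau}(\gamma)\rfloor+\lceil\theta_{\tau}(\gamma)\rceil ,
\end{equation}
and $\theta_{\tau}(\gamma)$ is an integer exactly when $\gamma$ is positive hyperbolic. For degenerate orbits $\mu_{\tau}$ denotes the lower semi-continuous extension. In all cases $\mu_{\tau}\geq3$ is equivalent to $\theta_{\tau}>1$; see \cite{HWZ4} and \cite[Remark 1.4]{HrHuRa}.

The orbit $\gamma^{p}$ is contractible. Let $c_{\tau}(\gamma)\in\frac{1}{p}\ZZ$ be $1/p$ times the winding number of $\tau$ relative to $\tau_{\disk}$ along $\gamma^{p}$. Then $c_{\tau}(\gamma^{k})=kc_{\tau}(\gamma)$.

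\begin{dfn}
The rational rotation number and the rounded rotation number of $\gamma$ are
\begin{equation*}
\rho(\gamma):=\theta_{\tau}(\gamma)+c_{\tau}(\gamma)=\tfrac{1}{p}\,\theta_{\disk}(\gamma^{p}),
\qquad
v(\gamma):=\lceil\theta_{\tau}(\gamma)\rceil+c_{\tau}(\gamma)\in\tfrac{1}{p}\ZZ .
\end{equation*}
\end{dfn}

Both are independent of $\tau$. We have $v\geq\rho$, strictly unless $\theta_{\tau}\in\ZZ$. If $\lambda$ is dynamically convex, then
\begin{equation}\label{eq:dc}
\rho(\gamma)>1/p\ \text{ for every }\gamma,\qquad \rho(\gamma)>1\ \text{ for contractible }\gamma .
\end{equation}
Suppose that a $2$-chain $Z$ is bounded by periodic orbits $\delta_{1},\dots,\delta_{k}$. Since $H_{2}(Y)=0$, the chain $pZ$ is homologous to the sum of capping disks of the $\delta_{j}^{p}$. So the relative Chern number of $Z$, which is an integer, equals
\begin{equation}\label{eq:chern}
c_{1}(\xi|_{Z},\tau)=\sum\nolimits_{j}c_{\tau}(\delta_{j}).
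\end{equation}

Near a simple orbit $\gamma$ we use tubular coordinates $(t,z)\in\RR/\ZZ\times\CC$, with $z=re^{2\pi i\varphi}$. Here $\gamma=\{z=0\}$, the coordinate $t$ increases along the flow, and $z$ induces the class of $\tau$. Suppose that a surface has a boundary circle on $\gamma^{m}$ and that $\varphi$ extends continuously to this circle, with degree $w$. Then we say that the surface \emph{has winding number} $w$ there.

A $p$-disk has a winding number $w$, because it is immersed. On a small torus around $\gamma$, the disk and the push-off along $\tau_{\disk}$ give curves of classes $(p,w)$ and $(p,-pc_{\tau}(\gamma))$. Hence
\begin{equation}\label{eq:sl}
w+pc_{\tau}(\gamma)=-p\cdot\slQ(\gamma).
\end{equation}

\begin{rem}
Although we will not use it, Shibata's proof of his ellipticity criterion \cite[Theorem 1.5]{Shi2} is brief in this notation. A $p$-unknotted orbit $\gamma$ is the core of a Heegaard torus \cite{BE}, so $w\equiv-q^{\pm1}$ modulo $p$. If $\gamma$ is hyperbolic, then $\mu_{\disk}(\gamma^{p})=p\mu_{\tau}(\gamma)+2pc_{\tau}(\gamma)$. By \eqref{eq:sl}, $p$ then divides $-2w-2p\cdot\slQ(\gamma)-\mu_{\disk}(\gamma^{p})$.
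\end{rem}

\subsection{The properties of ECH}
Our reference is \cite{H2}; see also the summary in \cite[\S2]{CHP}. Let $\lambda$ be non-degenerate, and fix a generic $\lambda$-compatible almost complex structure $J$ on $\RR\times Y$.

An orbit set $\alpha=\{(\gamma_{i},m_{i})\}$ consists of finitely many distinct simple orbits with positive multiplicities. Its action is $A(\alpha)=\sum m_{i}A(\gamma_{i})$. It is an ECH generator if its hyperbolic orbits have multiplicity one. Let $\mathcal{M}^{J}(\alpha,\beta)$ be the set of $J$-holomorphic currents with positive ends at $\alpha$ and negative ends at $\beta$. The ECH index $I$ of such a current is additive under concatenation. Since $H_{2}(Y)=0$, it depends only on $\alpha$ and $\beta$. It is even if all the orbits involved are elliptic.

The ECH complex in class $0$ is spanned over $\ZZ/2$ by the null-homologous ECH generators, and is graded by $I$. The differential $\partial$ counts currents with $I=1$ modulo translation. The chain map $U$ counts currents with $I=2$ through a generic point. Both maps strictly decrease the action. If $[\emptyset]\neq0$ in homology, then $\cE(\lambda)=\cE(Y,\lambda)$ is the least $L$ for which some cycle $x$, made of generators of action at most $L$, satisfies $U[x]=[\emptyset]$. The definition extends to degenerate forms by continuity \cite{H1}.

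\begin{prp}\label{prp:spec}
\leavevmode
\begin{enumerate}
\item \textup{(\cite{T,KM})} The homology $\mathrm{ECH}(Y,\lambda,0)$ has a homogeneous basis $\sigma_{0},\sigma_{1},\dots$ with $U\sigma_{0}=0$ and $U\sigma_{k+1}=\sigma_{k}$. In particular $\cE$ is finite whenever $[\emptyset]\neq0$.
\item \textup{(\cite{H1})} $\cE$ is invariant under diffeomorphisms, and $\cE(f\lambda)$ is non-decreasing and $C^{0}$-continuous in the positive function $f$.
\item \textup{(\cite{Ir}, \cite[\S2.7]{CHP})} $\cE(\lambda)$ is the action of an orbit set, even if $\lambda$ is degenerate.
\end{enumerate}
\end{prp}

\begin{prp}\label{prp:curves}
Let $\mathcal{C}\in\mathcal{M}^{J}(\alpha,\beta)$.
\begin{enumerate}
\item $I(\mathcal{C})\geq0$, with equality only if $\mathcal{C}$ consists of covers of trivial cylinders.
\item Suppose that $\beta=\emptyset$, and that either $I(\mathcal{C})=1$, or $I(\mathcal{C})=2$ and $\alpha$ is an ECH generator. Then $\mathcal{C}$ is an embedded curve whose Fredholm index $\ind(\mathcal{C})$ equals $I(\mathcal{C})$.
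\item In the situation of \textup{(2)}, let $(\gamma,m)\in\alpha$ and $\theta=\theta_{\tau}(\gamma)$, and let $q_{1},\dots,q_{k}$ be the multiplicities of the ends at $\gamma$. Then the vectors $(q_{j},\lfloor q_{j}\theta\rfloor)$ are primitive, and their sum is $(m,\lfloor m\theta\rfloor)$.
\item In the situation of \textup{(3)}, the projection to $Y$ of the $j$-th end has a winding number, and it is at most $\lfloor q_{j}\theta\rfloor$.
\end{enumerate}
\end{prp}

Items (1) and (2) are contained in \cite[Proposition 3.7]{H2}. Item (3) is part of the partition conditions \cite[\S3.9]{H2}. Item (4) is the asymptotic formula of \cite{HWZ1} together with the winding bound of \cite{HWZ2}.

\subsection{Birkhoff sections and open books}
We state the criterion of \cite{CHP} only for curves without negative ends.

\begin{prp}[{\cite[Proposition 3.2]{CHP}}]\label{prp:CHP}
Let $\lambda$ be non-degenerate. Let $C$ be a connected $J$-holomorphic curve of genus $0$ and Fredholm index $2$, whose ends are all positive and lie at $\gamma_{1}^{m_{1}},\dots,\gamma_{n}^{m_{n}}$ for distinct simple orbits $\gamma_{i}$. Assume that no $\gamma_{i}^{m_{i}}$ is positive hyperbolic, and that $m_{i}$ is coprime to $\lfloor m_{i}\theta_{\tau}(\gamma_{i})\rfloor$. Assume also that the component of the moduli space containing $C$ consists of embedded curves and is compact modulo $\RR$. Then the projection to $Y$ embeds $C$ as the interior of a Birkhoff section.
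\end{prp}

Theorem \ref{thm:HrS} and Proposition \ref{prp:CHP} are often quoted as providing rational open books, for instance in \cite{Shi2}. The passage from a section to an open book is folklore. We include a proof because we will use the normal form at the binding.

\begin{lem}\label{lem:book}
Let $\Sigma$ be a Birkhoff section, oriented by $d\lambda$, with boundary circles $\gamma_{1}^{m_{1}},\dots,\gamma_{n}^{m_{n}}$, where the $\gamma_{i}$ are distinct simple orbits and $m_{i}>0$. Suppose that $\Sigma$ has winding numbers $w_{i}<m_{i}\theta_{\tau}(\gamma_{i})$. Then there is a fibration $\Theta:Y\setminus B\to\RR/\ZZ$, with fibers diffeomorphic to the interior of $\Sigma$, such that $d\Theta(X_{\lambda})>0$, and $\Theta=m_{i}\varphi-w_{i}t$ in suitable tubular coordinates near $\gamma_{i}$.
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{lem:book}]
Write $X=X_{\lambda}$. Since $Y\setminus B$ is the mapping torus of the return map, it has a fibration $\Theta_{1}$ with $d\Theta_{1}(X)>0$ whose zero fiber is the interior of $\Sigma$. We modify $\Theta_{1}$ near each $\gamma_{i}$, and drop the index $i$.

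Write the linearized flow along $\gamma$ as $\dot z=P(t)z$. The rotation number of $\dot z=(P(t)-i\epsilon)z$ is continuous in $\epsilon$ and tends to $-\infty$ as $\epsilon\to\infty$. So for some $\epsilon>0$ it is an irrational number $\vartheta>w/m$. By Floquet theory, a periodic linear change of $z$ in the same class $\tau$ turns this system into $\dot z=2\pi i\vartheta z$. In the new coordinates the original linearized flow has $\dot\varphi>\vartheta$. Hence $\Theta_{0}:=m\varphi-wt$ satisfies $d\Theta_{0}(X)\geq c>0$ on a punctured tube $\{0<r\leq r_{0}\}$.

On this tube, the degrees of both $\Theta_{0}$ and $\Theta_{1}$ along a loop count its intersections with $\Sigma$. So $\Theta_{1}-\Theta_{0}$ lifts to a real function $g$. It is bounded on $\Sigma$, since $\varphi$ extends to $\partial\Sigma$. Any point of the tube is joined to $\Sigma$ by an arc of its meridian along which $\Theta_{1}$ changes by at most $1$ and $\Theta_{0}$ by at most $m$. Thus $g$ is bounded on the tube.

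Put $\Theta=\Theta_{1}-\chi(r)g$, where $0\leq\chi\leq1$, $\chi=1$ near $0$, and $\chi=0$ near $r_{0}$. Since $dr(X)=O(r)$, there is a constant $c'>0$ independent of $\chi$ such that
\begin{equation*}
d\Theta(X)\geq(1-\chi)\,d\Theta_{1}(X)+c\chi-c'r|\chi'| .
\end{equation*}
The right side is positive if $c'r|\chi'|<c\chi$ on $(0,r_{0}/2]$ and $\chi$ is $C^{1}$-small on $[r_{0}/2,r_{0}]$. To arrange this, smooth the function $\min\{1,(\delta/r)^{c/(2c')}\}$ for a small $\delta>0$, and multiply it by a fixed cutoff which equals $1$ on $(0,r_{0}/2]$.

Now $\Theta$ is a submersion in normal form near $B$, so it is a fibration. It is homotopic to $\Theta_{1}$, so its fibers are homotopy equivalent to $\Sigma$. The class $(m_{i},w_{i})$ is primitive because $\Sigma$ is embedded. So the fibers also have $n$ ends, and are diffeomorphic to the interior of $\Sigma$.
\end{proof}

\section{Proof of Theorem \ref{thm:upper}}

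Let $\gamma\in\mathcal{S}_{p}$ and $T=A(\gamma)$. By \eqref{eq:sl} and \eqref{eq:dc}, the disk of Theorem \ref{thm:HrS} has winding number $w=1-pc_{\tau}(\gamma)<p\theta_{\tau}(\gamma)$. So Lemma \ref{lem:book} gives a fibration $\Theta$ of $Y\setminus\gamma$ by disks, equal to $p\varphi-wt$ near $\gamma$.

This open book is standard. On $L(p,-w)$ write $z_{j}=|z_{j}|e^{2\pi i\varphi_{j}}$. Near $\{z_{2}=0\}$, in the tubular coordinates $t=p\varphi_{1}$, $r=|z_{2}|$, $\varphi=\varphi_{2}+w\varphi_{1}$, the fibration $p\varphi_{2}$ is also $p\varphi-wt$. The exteriors of the two tubes are trivial disk bundles over the circle, and a loop of diffeomorphisms of $\partial\DD$ extends to a loop of diffeomorphisms of $\DD$. So the identification of the tubes extends fiberwise over the exteriors. We may therefore assume that
\begin{equation*}
Y=L(p,-w),\qquad\gamma=\{z_{2}=0\},\qquad\Theta=p\varphi_{2},\qquad d\Theta(X_{\lambda})>0\ \text{ on }Y\setminus\gamma ,
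\end{equation*}
where $\gamma$ is oriented by $\varphi_{1}$. Choose $T'>pT$ with $T'/T$ irrational, and consider the ellipsoid form
\begin{equation*}
\lambda_{E}=pT|z_{1}|^{2}d\varphi_{1}+pT'|z_{2}|^{2}d\varphi_{2}.
\end{equation*}
Call a contact form $\lambda'$ \emph{slow} if $\gamma$ is a periodic orbit of $\lambda'$ with period $T$, and $0<d\Theta(X_{\lambda'})\leq1/T'$ on $Y\setminus\gamma$. For example, $\lambda_{E}$ is slow, since $d\Theta(X_{\lambda_{E}})=1/T'$.

We recall Gray's theorem \cite[Theorem 2.2.2 and its proof]{Ge}. For a smooth path of contact forms $\eta_{s}$ there is an isotopy $\psi_{s}$ such that
\begin{equation}\label{eq:gray}
\psi_{s}^{*}\eta_{s}=f_{s}\eta_{0},\qquad\partial_{s}\log f_{s}=\dot\eta_{s}(X_{\eta_{s}})\circ\psi_{s}.
\end{equation}
By Proposition \ref{prp:spec}(2), $\cE(\eta_{s})$ is therefore continuous in $s$, and it is non-decreasing if $\dot\eta_{s}(X_{\eta_{s}})\geq0$.

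\begin{lem}\label{lem:slow}
If $\lambda'$ is joined to $\lambda_{E}$ by a piecewise smooth path of slow contact forms, then $\cE(\lambda')=pT$.
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{lem:slow}]
For $\lambda_{E}$ this is the usual computation for an ellipsoid (cf. \cite{H1}). The form is non-degenerate and has two simple orbits. Both are elliptic, and their periods are $T$ and $T'$. Hence $\partial=0$, and the generators are the classes $\sigma_{k}$ of Proposition \ref{prp:spec}(1). Since $U$ decreases the action, $A(\sigma_{k})$ increases with $k$. So $\sigma_{0}=\emptyset$, and $\cE(\lambda_{E})=A(\sigma_{1})$ is the least positive action of a null-homologous orbit set. This is $pT$, because $\gamma$ has order $p$ in $H_{1}(Y)$ and $T'>pT$.

For any slow form, $\Theta$ increases by a positive integer along each periodic orbit in $Y\setminus\gamma$. So such an orbit has period at least $T'$. By Proposition \ref{prp:spec}(3), the values of $\cE$ along the path lie in $T\ZZ\cup[T',\infty)$. The point $pT$ is isolated in this set, so $\cE$ is constant by continuity.
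\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:upper}]
Put $x=|z_{2}|^{2}$, and choose $\epsilon\in(0,1)$ such that $\lambda(\partial_{\varphi_{1}})>0$ on $\{x\leq\epsilon\}$. Let $h$ be a smooth non-decreasing function with $h(x)=x$ near $0$, constant for $x\geq\epsilon$. Then $\beta=h(x)\,d\Theta$ is a smooth $1$-form on $Y$, and $d\Theta\wedge d\beta=0$. For $u\in[0,1]$ and $s\geq0$ set
\begin{equation*}
\lambda_{u}=(1-u)\lambda_{E}+u\lambda,\qquad\lambda_{u,s}=\lambda_{u}+s\beta .
\end{equation*}
We have
\begin{equation*}
\lambda_{u,s}\wedge d\lambda_{u,s}=\lambda_{u}\wedge d\lambda_{u}+s\Omega_{u},
\end{equation*}
where
\begin{equation*}
\Omega_{u}=h\,d\Theta\wedge d\lambda_{u}+p\,h'\,\lambda_{u}(\partial_{\varphi_{1}})\,d\varphi_{1}\wedge dx\wedge d\varphi_{2}.
\end{equation*}

The $3$-form $d\Theta\wedge d\lambda_{u}$ is positive and bounded on $Y\setminus\gamma$. Indeed, it is affine in $u$, and for $u=0,1$ it equals $d\Theta(X_{\lambda_{u}})\,\lambda_{u}\wedge d\lambda_{u}$. Here $d\Theta(X_{\lambda_{u}})$ is positive, and it is bounded because $dz_{2}(X_{\lambda_{u}})=O(|z_{2}|)$. Thus the first term of $\Omega_{u}$ is positive off $\gamma$. The second term is non-negative, and it is positive along $\gamma$. So $\Omega_{u}$ is a positive volume form on all of $Y$.

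It follows that $\lambda_{u,s}$ is a contact form for $u\in\{0,1\}$ and every $s\geq0$, and for every $u$ once $s$ is large. In these cases $\gamma$ is a periodic orbit of period $T$. This is because its tangent lies in the kernels of $d\lambda_{E}$, $d\lambda$ and $d\beta$, and $\beta$ vanishes along it. Off $\gamma$, the Reeb vector field $X_{u,s}$ satisfies
\begin{equation}\label{eq:speed}
d\Theta(X_{u,s})=\frac{d\Theta\wedge d\lambda_{u}}{\lambda_{u}\wedge d\lambda_{u}+s\Omega_{u}}>0 .
\end{equation}
By \eqref{eq:speed}, $\lambda_{0,s}$ is slow for every $s\geq0$, and for a large $S$ the form $\lambda_{u,S}$ is slow for every $u$. Applying Lemma \ref{lem:slow} to the path from $\lambda_{0,0}=\lambda_{E}$ through $\lambda_{0,S}$ to $\lambda_{1,S}$, we get $\cE(\lambda_{1,S})=pT$.

Finally, $\partial_{s}\lambda_{1,s}=\beta$, and $\beta(X_{1,s})\geq0$ by \eqref{eq:speed}. So \eqref{eq:gray} gives
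\begin{equation*}
\cE(\lambda)=\cE(\lambda_{1,0})\leq\cE(\lambda_{1,S})=pT.\qedhere
\end{equation*}
\end{proof}

\section{$J$-holomorphic curves without negative ends}

In this section and the next, $Y=L(3,1)$ and $\lambda$ is non-degenerate and dynamically convex.

\begin{lem}\label{lem:two}
Every periodic orbit has $v\geq2/3$. If $k\geq1$ and the sum of the periodic orbits $\delta_{1},\dots,\delta_{k}$ is null-homologous, then $\sum_{j}v(\delta_{j})\geq2$.
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{lem:two}]
The first claim holds because $v\in\frac13\ZZ$ and $v\geq\rho>1/3$. By \eqref{eq:chern} the sum is an integer, so it is enough to see that it exceeds $1$. For $k\geq2$ it is at least $4/3$. For $k=1$ the orbit is contractible, and \eqref{eq:dc} applies.
\end{proof}

Let $C$ be a non-constant connected $J$-holomorphic curve of genus $g$ without negative ends. Let $\delta_{1},\dots,\delta_{k}$ be its positive ends, and let $h_{+}$ be the number of those which are positive hyperbolic. By \eqref{eq:CZ}, \eqref{eq:chern} and Lemma \ref{lem:two},
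\begin{equation}\label{eq:ind}
\begin{split}
\ind(C)&=2g-2+k+2c_{1}(\xi|_{C},\tau)+\sum\nolimits_{j}\mu_{\tau}(\delta_{j})\\
&=2g-2+h_{+}+2\sum\nolimits_{j}v(\delta_{j})\ \geq\ 2+2g+h_{+}.
\end{split}
\end{equation}

\begin{prp}\label{prp:section}
There is a null-homologous orbit set $\alpha=\{(\gamma_{i},m_{i})\}_{i=1}^{n}$ with $A(\alpha)\leq\cE(\lambda)$ which has the following properties, where $v_{i}:=v(\gamma_{i}^{m_{i}})$.
\begin{enumerate}
\item $\sum_{i}v_{i}=2$, and $m_{i}\theta_{\tau}(\gamma_{i})\notin\ZZ$ for each $i$.
\item The orbits $\gamma_{i}^{m_{i}}$ are the boundary circles of a Birkhoff section of genus $0$, with winding numbers $w_{i}\leq\lfloor m_{i}\theta_{\tau}(\gamma_{i})\rfloor$.
\end{enumerate}
\end{prp}

\begin{proof}[\bf Proof of Proposition \ref{prp:section}]
By \eqref{eq:ind} and Proposition \ref{prp:curves}(1),(2),
\begin{equation}\label{eq:I}
\text{every non-empty current without negative ends has }I\geq2 .
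\end{equation}
So $\emptyset$ never occurs in a boundary. Hence $[\emptyset]\neq0$ and $\cE(\lambda)$ is finite. For the same reason, if a cycle $x$ satisfies $U[x]=[\emptyset]$, then $\emptyset$ occurs in $Ux$. We obtain an ECH generator $\alpha=\{(\gamma_{i},m_{i})\}$ with $A(\alpha)\leq\cE(\lambda)$, for which $\mathcal{M}^{J}(\alpha,\emptyset)$ is non-empty and has ECH index $2$.

Take any $C\in\mathcal{M}^{J}(\alpha,\emptyset)$. It is embedded and has Fredholm index $2$. By \eqref{eq:ind} it is connected, $g=h_{+}=0$, and the values of $v$ at its ends sum to $2$. Let $k_{i}$ be the number of its ends at covers of $\gamma_{i}$. If $k_{i}>1$, then $\gamma_{i}$ is elliptic. So its rotation number $\theta$ is irrational, and $\lceil l\theta\rceil=\lfloor l\theta\rfloor+1$ for all $l\geq1$. Therefore Proposition \ref{prp:curves}(3) gives
\begin{equation*}
\sum\nolimits_{i}v(\gamma_{i}^{m_{i}})=2-\sum\nolimits_{i}(k_{i}-1).
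\end{equation*}
The left side is at least $2$ by Lemma \ref{lem:two}. So every $k_{i}$ equals $1$, and (1) holds. Moreover, $m_{i}$ is coprime to $\lfloor m_{i}\theta_{\tau}(\gamma_{i})\rfloor$, by Proposition \ref{prp:curves}(3) again.

Next we show that $\mathcal{M}^{J}(\alpha,\emptyset)/\RR$ is compact. By SFT compactness \cite{BEHWZ}, any sequence in it has a subsequence converging to a stable holomorphic building of genus $0$. The ECH indices of the levels are non-negative and sum to $2$. By \eqref{eq:I} the lowest level has index $2$. So the other levels consist of covers of trivial cylinders, and the lowest level defines an element of $\mathcal{M}^{J}(\alpha,\emptyset)$. By the previous paragraph it has exactly one end at each $\gamma_{i}$. The part of the building above this end then has genus $0$, one positive end and one negative end, so it is unbranched. Constant components are excluded by stability, since the genus is $0$. Thus the building is a single smooth curve.

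All the hypotheses of Proposition \ref{prp:CHP} now hold. Together with Proposition \ref{prp:curves}(4), it gives (2).
\end{proof}

\section{Rational open book decompositions and binding orbits}

Let $\alpha$ be as in Proposition \ref{prp:section}, and put $M=\sum_{i}m_{i}$. The goal of this section is the following.

\begin{prp}\label{prp:binding}
We have $M=3$. Each $\gamma_{i}$ belongs to $\mathcal{S}_{3}$ and satisfies $\rho(\gamma_{i})<2/3$ and $\mu_{\disk}(\gamma_{i}^{3})=3$.
\end{prp}

By \eqref{eq:dc} and Proposition \ref{prp:section}(1),
\begin{equation}\label{eq:m}
m_{i}/3<m_{i}\rho(\gamma_{i})<v_{i}.
\end{equation}
Summing over $i$ gives $M<6$. Since $v_{i}\geq2/3$, we also have $n\leq3$. If $n=3$, then every $v_{i}$ is $2/3$, so that $m_{i}=1$ by \eqref{eq:m}, and $\gamma_{i}$ is not contractible by \eqref{eq:dc}.

By Lemma \ref{lem:book}, the $\gamma_{i}$ form the binding of a rational open book whose pages are transverse to $X_{\lambda}$. Let $\Sigma$ be the part of a page outside small tubes around the $\gamma_{i}$. It is a sphere with $n$ holes.

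\begin{lem}\label{lem:core}
The exterior of each $\gamma_{i}$ is a solid torus. For $i\neq j$, the exterior of $\gamma_{i}\cup\gamma_{j}$ is $T^{2}\times[0,1]$.
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{lem:core}]
The monodromy preserves the orientation and each boundary circle of $\Sigma$. Since $n\leq3$, it is freely isotopic to the identity, and the exterior of the binding is $\Sigma\times S^{1}$. This settles the cases $n=1,2$.

Let $n=3$. Then we have an honest open book supporting $\xi$. Relative to the boundary, its monodromy is $D_{1}^{a_{1}}D_{2}^{a_{2}}D_{3}^{a_{3}}$, where the $D_{i}$ are the right-handed boundary Dehn twists. By \cite[Theorem 1.1]{HKM}, the monodromy of an open book supporting a tight contact structure moves no properly embedded arc to the left. Applied to the essential arc with both endpoints on the $i$-th boundary circle, this gives the known condition $a_{i}\geq0$ (cf. \cite{Ar}).

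Let $x_{i}$ be the $i$-th boundary circle of $\Sigma$, and let $f$ be the $S^{1}$ factor. The meridian of $\gamma_{i}$ is $f-a_{i}x_{i}$. So $H_{1}(Y)$ is generated by the classes $x_{i}=[\gamma_{i}]$, with the relations
\begin{equation*}
x_{1}+x_{2}+x_{3}=0,\qquad a_{1}x_{1}=a_{2}x_{2}=a_{3}x_{3}.
\end{equation*}
Taking the determinant gives $a_{1}a_{2}+a_{2}a_{3}+a_{3}a_{1}=3$. If some $a_{i}$ were $0$, then another exponent $a_{j}$ would be $1$. This would give $x_{j}=0$, whereas $\gamma_{j}$ is not contractible. Hence $a_{1}=a_{2}=a_{3}=1$, and $f$ meets each meridian once. So $Y$ is a circle bundle over $S^{2}$ with the $\gamma_{i}$ as fibers, and the lemma follows.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prp:binding}]
By Lemma \ref{lem:core}, $\gamma_{i}$ is the core of a Heegaard torus. So it generates $\pi_{1}(Y)$, and a meridian disk of its exterior extends to a $3$-disk. If $n=1$, then $3$ divides $M$ because $[\alpha]=0$. Since $M<6$, we conclude that
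\begin{equation}\label{eq:M}
M=3\quad\text{if $n=1$ or $n=3$.}
\end{equation}

Let $K_{i}\subset S^{3}$ be the preimage of $\gamma_{i}$. By Lemma \ref{lem:core}, each $K_{i}$ is an unknot and any two of them form a Hopf link. So $\lk(K_{i},K_{j})=\pm1$. Lifting a $3$-disk shows that $sl(K_{i})=3\slQ(\gamma_{i})$. The Bennequin inequality \cite{El} states that a transverse unknot in a tight contact manifold has $sl\leq-1$, and it applies to $K_{i}$.

Consider the preimage $\widetilde\Sigma\subset S^{3}$ of $\Sigma$. On the torus around $\gamma_{i}$, the boundary of $\Sigma$ consists of $m_{i}$ longitudes of class $\tau$ and $w_{i}$ meridians. The preimage of a meridian is three meridians. The preimage of a $\tau$-longitude is a $\tau_{\disk}$-longitude of $K_{i}$ plus $3c_{\tau}(\gamma_{i})$ meridians. So, on the torus around $K_{i}$, the boundary of $\widetilde\Sigma$ consists of $m_{i}$ longitudes of class $\tau_{\disk}$ and $W_{i}$ meridians, where
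\begin{equation*}
W_{i}=3\bigl(w_{i}+m_{i}c_{\tau}(\gamma_{i})\bigr)\leq3(v_{i}-1)
\end{equation*}
by Proposition \ref{prp:section}. Since $\widetilde\Sigma$ is disjoint from $K_{i}$, its boundary has linking number zero with $K_{i}$. That is,
\begin{equation}\label{eq:link}
\begin{split}
0&=m_{i}\,sl(K_{i})+W_{i}+\sum\nolimits_{j\neq i}m_{j}\,\lk(K_{i},K_{j})\\
&\leq-m_{i}+3(v_{i}-1)+(M-m_{i}).
\end{split}
\end{equation}
Since $\sum v_{i}=2$, the right sides add up to
\begin{equation*}
6-3n+(n-2)M=(n-2)(M-3),
\end{equation*}
which vanishes by \eqref{eq:M}. So equality holds in \eqref{eq:link} for every $i$, and
\begin{equation*}
sl(K_{i})=-1,\qquad\lk(K_{i},K_{j})=1\quad(j\neq i),\qquad3v_{i}=2m_{i}+3-M .
\end{equation*}

The first equality says that $\gamma_{i}\in\mathcal{S}_{3}$. The second one gives $M=3$ in the remaining case $n=2$, as follows. The linking form of $L(3,1)$ on two disjoint knots is one third of the linking number of their preimages, modulo $\ZZ$. Evaluating it on two Hopf fibers, we see that it is $1/3$ on a pair of equal generators of $H_{1}(Y)$, and hence $-1/3$ on a pair of opposite generators. So $[\gamma_{1}]=[\gamma_{2}]$. Then $3$ divides $M$, and again $M=3$.

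The third equality now reads $v_{i}=2m_{i}/3$. By \eqref{eq:m} we get $1/3<\rho(\gamma_{i})<2/3$. This means that $1<\theta_{\disk}(\gamma_{i}^{3})<2$, so $\mu_{\disk}(\gamma_{i}^{3})=3$ by \eqref{eq:CZ}.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:upper}, every orbit in $\mathcal{S}_{3}$ has period at least $\frac13\cE(\lambda)$. So it suffices to find
\begin{equation}\label{eq:goal}
\gamma\in\mathcal{S}_{3}\quad\text{with}\quad\mu_{\disk}(\gamma^{3})=3\quad\text{and}\quad3A(\gamma)\leq\cE(\lambda).
\end{equation}

Suppose first that $\lambda$ is non-degenerate and dynamically convex. Take $\alpha$ from Proposition \ref{prp:section}, and let $\gamma$ be the orbit of least period in $\alpha$. Since $M=3$, we have $3A(\gamma)\leq A(\alpha)\leq\cE(\lambda)$. By Proposition \ref{prp:binding}, $\gamma$ satisfies \eqref{eq:goal} and $\rho(\gamma)<2/3$.

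Now suppose that $\lambda$ is strictly convex. Strict convexity is an open condition, so $\lambda$ is the $C^{\infty}$-limit of non-degenerate strictly convex forms $f_{k}\lambda$. Let $\gamma_{(k)}$ be the orbit just found for $f_{k}\lambda$. We have $\cE(f_{k}\lambda)\to\cE(\lambda)$, so the periods of these orbits are bounded. By the Arzel\`a-Ascoli theorem, a subsequence converges smoothly to a periodic orbit $\gamma$ of $\lambda$ with $3A(\gamma)\leq\cE(\lambda)$ and $\rho(\gamma)\leq2/3$.

By \eqref{eq:dc} a multiply covered orbit has $\rho>2/3$, so $\gamma$ is simple. It is therefore transversally isotopic to $\gamma_{(k)}$ for large $k$, and belongs to $\mathcal{S}_{3}$. Lower semi-continuity gives $\mu_{\disk}(\gamma^{3})\leq3$, and dynamical convexity gives the opposite inequality. Thus $\gamma$ satisfies \eqref{eq:goal}.
\end{proof}

\end{document}
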